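\documentclass[letterpaper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\baselineskip=14pt

\title[A short proof of the $L^4$ estimate for the Zakharov--Kuznetsov equation]
{A short proof of the sharp $L^4$ Strichartz estimate for the Zakharov--Kuznetsov equation on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Zakharov--Kuznetsov equation, Strichartz estimate, Bourgain space, Schur's test}

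\begin{abstract}
We give a short, self-contained proof of the lossless $L^4$ Strichartz estimate for the Zakharov--Kuznetsov flow on $\R\times\T$, due to Ba\c{s}ako\u{g}lu, Hu, Wang and Y{\i}lmaz. After a relabelling of the four interacting frequencies, the estimate follows from Schur's test, applied first on $\R$ and then on $\Z$. The same argument extends the embedding $X^{0,b}\hookrightarrow L^4$ from $b>1/2$ to $b>5/12$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On the cylinder $\R\times\T$, where $\T=\R/(2\pi\Z)$, the linear Zakharov--Kuznetsov equation
\[
\partial_tu+\partial_x(\partial_x^2+\partial_y^2)u=0
\]
generates the unitary group $U(t)$ given by
\[
\widehat{U(t)f}(\xi,k)=e^{it\phi(\xi,k)}\widehat f(\xi,k),
\qquad
\phi(\xi,k)=\xi^3+\xi k^2 .
\]
The corresponding Bourgain spaces are defined by
\[
\norm u_{X^{s,b}}^2
=\sum_{k\in\Z}\int_{\R^2}
\langle(\xi,k)\rangle^{2s}\langle\tau-\phi(\xi,k)\rangle^{2b}
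|\widehat u(\tau,\xi,k)|^2\dd\tau\dd\xi ,
\]
and we are concerned with the inequality
\begin{equation}
\label{eq:Xsb}
\norm u_{L^4(\R_t\times\R\times\T)}\lesssim\norm u_{X^{s,b}} .
\end{equation}
It was obtained for $(s,b)=(1/6,3/8)$ by Farah and Molinet \cite{FM}, and for $s>0$, $b>1/2$ by Nowicki-Koth \cite{NK}, who also showed that $s\ge0$ is necessary. The case $s=0$, $b>1/2$ was settled by Ba\c{s}ako\u{g}lu, Hu, Wang and Y{\i}lmaz \cite[Theorem 1.1]{BHWY}. The purpose of this note is to give an elementary proof of their theorem. We state it with the wider range of $b$ that the proof provides.

\begin{theorem}
\label{thm:main}
All $f\in L^2(\R\times\T)$ satisfy
\begin{equation}
\label{eq:main}
\norm{U(t)f}_{L^4([0,1]\times\R\times\T)}\lesssim\norm f_{L^2(\R\times\T)} .
\end{equation}
Moreover, if $b>5/12$, and in particular if $b>1/2$, then
\begin{equation}
\label{eq:embedding}
\norm u_{L^4(\R_t\times\R\times\T)}\lesssim_b\norm u_{X^{0,b}} .
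\end{equation}
\end{theorem}

The arguments of \cite{NK,BHWY} go back to the work of Takaoka and Tzvetkov \cite{TT} on the Schr\"odinger equation. One applies the Cauchy--Schwarz inequality in both frequency variables at once, and is left to measure neighbourhoods of conics in $\R\times\Z$. For the present phase these conics can be elliptic, hyperbolic or degenerate. In \cite{BHWY} they are treated by a case analysis, which relies on a measure estimate for semi-algebraic sets \cite{DWWZ}, on an area estimate of Deng, Fan and Zhao \cite{DFZ}, and on a Strichartz estimate from \cite{NK}.

We treat the two frequency variables one after the other, so that only subsets of the real line need to be measured. Up to signs, four interacting frequencies form a parallelogram, and they do so in three ways. The main observation is that for one of these the sides $(\alpha,m)$ and $(\beta,n)$ satisfy $\alpha\beta mn\ge0$. The alternating sum of $\partial_\xi\phi$ over the vertices equals $6\alpha\beta+2mn$, and therefore has modulus at least $2|mn|$. With the discrete frequencies fixed, this transversality gains a factor $\langle mn\rangle^{-1/2}$ in the integral over the continuous ones. That is just enough to sum over the discrete frequencies without loss, because $\sum_{|n|\le|m|}\langle mn\rangle^{-1/2}$ is bounded.

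Several ingredients are borrowed. The reduction to a positive quartic form is standard (see \cite{Bourgain,Tao}), and this form and its permutation symmetry are also the starting point of \cite{BHWY}. Adapting the pairing in the Cauchy--Schwarz inequality to the region of integration is a central idea of \cite{DFZ,BHWY}. The gain coming from a difference of two values of $\partial_\xi\phi$ is the mechanism behind the bilinear estimate of Molinet and Pilod \cite[Proposition 3.6]{MP}. One-dimensional estimates at fixed $k$ appear, with a loss of derivatives in $y$, in \cite[Section 3]{NK}. No result of these papers is assumed below.

In Section~\ref{sec:prelim} we pass to the quartic form and record two elementary lemmas. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\subsection{Notation}
Frequencies are denoted by $z=(\xi,k)\in\R\times\Z$, and $\mathrm dz$ is the product of Lebesgue measure and counting measure. We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and write $|E|$ for the Lebesgue measure of $E\subset\R$. Constants implied by $\lesssim$ are absolute unless a subscript indicates otherwise. A function $u\in L^2(\R_t\times\R\times\T)$ has \emph{modulation at most $L$} if $\widehat u$ vanishes outside $\{|\tau-\phi(z)|\le L\}$.

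\section{Preliminaries}
\label{sec:prelim}

\subsection{Fourier reduction}
\label{sub:reduction}
For $L\ge1$ and a nonnegative function $F$ on $\R\times\Z$, define
\begin{equation}
\label{eq:form}
\mathcal I_L(F)=\iiint
\one_{\{|\phi(z_1)+\phi(z_2)+\phi(z_3)+\phi(z_4)|\le L\}}
\prod_{j=1}^4F(z_j)\dd z_1\dd z_2\dd z_3,
\end{equation}
where $z_4=-(z_1+z_2+z_3)$.

Let $u$ have modulation at most $L$ and bounded Fourier support, and set
\[
G(\tau,z)=|\widehat u(\tau,z)|+|\widehat u(-\tau,-z)|,
\qquad
F(z)=\norm{G(\cdot,z)}_{L^2(\R)} .
\]
Then $F$ is even and $\norm F_2\lesssim\norm u_2$. Since $\phi$ is odd, $G$ also vanishes outside $\{|\tau-\phi(z)|\le L\}$. As $G$ dominates the Fourier transforms of both $u$ and $\bar u$, we have
\[
\norm u_4^4\lesssim(G*G*G*G)(0).
\]
In this convolution fix $z_1,\dots,z_4$ and integrate over $\tau_1+\dots+\tau_4=0$. The result is zero unless $|\sum_j\phi(z_j)|\le4L$. By the Cauchy--Schwarz inequality it is always at most
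\[
\norm{G(\cdot,z_1)}_1\norm{G(\cdot,z_2)}_1F(z_3)F(z_4)\le2L\prod_{j=1}^4F(z_j).
\]
Hence
\begin{equation}
\label{eq:reduction}
\norm u_4^4\lesssim L\,\mathcal I_{4L}(F),
\end{equation}
and Theorem~\ref{thm:main} will follow from the next bound.

\begin{proposition}
\label{prop:quartic}
If $L\ge1$ and $F\in L^2(\R\times\Z)$ is nonnegative and even, then
\[
\mathcal I_L(F)\lesssim L^{2/3}\norm F_2^4 .
\]
\end{proposition}

\subsection{Two elementary estimates}
The first lemma is Schur's test, written for parallelograms.

\begin{lemma}
\label{lem:schur}
Let $\mathbb G$ be $\R$ with Lebesgue measure or $\Z$ with counting measure. Suppose that a measurable function $K\ge0$ on $\mathbb G^3$ satisfies
\[
\sup_{\alpha,\xi}\int K(\alpha,\xi,\eta)\dd\eta\le A,
\qquad
\sup_{\alpha,\eta}\int K(\alpha,\xi,\eta)\dd\xi\le B .
\]
Then, for nonnegative $h_1,\dots,h_4\in L^2(\mathbb G)$,
\[
\iiint K(\alpha,\xi,\eta)\,h_1(\xi)h_2(\xi+\alpha)h_3(\eta)h_4(\eta+\alpha)
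\dd\alpha\dd\xi\dd\eta
\le(AB)^{1/2}\prod_{j=1}^4\norm{h_j}_2 .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the square of the left side is at most
\[
\iiint K\,h_1(\xi)^2h_2(\xi+\alpha)^2\cdot\iiint K\,h_3(\eta)^2h_4(\eta+\alpha)^2 .
\]
Integrating first in $\eta$ bounds the first factor by $A\norm{h_1}_2^2\norm{h_2}_2^2$. Integrating first in $\xi$ bounds the second by $B\norm{h_3}_2^2\norm{h_4}_2^2$.
\end{proof}

The second lemma contains the usual sublevel-set bounds in one variable.

\begin{lemma}
\label{lem:sublevel}
Let $P$ be a real quadratic polynomial with leading coefficient $a\ne0$. For all $c\in\R$ and $L,\lambda>0$,
\begin{align}
|\{\xi:|P(\xi)-c|\le L,\ |P'(\xi)|\ge\lambda\}|&\le4L/\lambda,
\label{eq:first}\\
|\{\xi:|P(\xi)-c|\le L\}|&\le4(L/|a|)^{1/2}.
\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Since $P$ is monotone on each side of its critical point, the integral of $|P'|$ over $\{|P-c|\le L\}$ is at most $4L$. This gives \eqref{eq:first}. The set $\{|P'|<\lambda\}$ is an interval of length $\lambda/|a|$. Adding this length to \eqref{eq:first} and taking $\lambda=2(L|a|)^{1/2}$ gives \eqref{eq:second}.
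\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $L$ and $F$ be as in Proposition~\ref{prop:quartic}, and put
\[
g(k)=\norm{F(\cdot,k)}_{L^2(\R)},
\qquad\text{so that}\qquad
\norm g_{\ell^2}=\norm F_2 .
\]

\subsection{The choice of parallelogram}
In \eqref{eq:form}, write $z_j+z_4=(\alpha_j,m_j)$ for $j=1,2,3$. Among the three real numbers $\alpha_1m_1$, $\alpha_2m_2$, $\alpha_3m_3$ there are two whose product is nonnegative. Thus, after a suitable permutation of $z_1,z_2,z_3$,
\begin{equation}
\label{eq:region}
(\alpha_1m_1)(\alpha_2m_2)\ge0
\qquad\text{and}\qquad
|\alpha_2|\le|\alpha_1| .
\end{equation}
These permutations preserve $z_4$, the integrand and the measure. Therefore $\mathcal I_L(F)$ is at most six times the integral over the region \eqref{eq:region}.

In that region we make the measure-preserving substitution
\[
z_4=-(\xi,k),\qquad
z_1=(\xi+\alpha,k+m),\qquad
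z_2=(\eta,k+n),\qquad
z_3=-(\eta+\alpha,k+n+m),
\]
with $\alpha,\xi,\eta\in\R$ and $k,m,n\in\Z$. Then $(\alpha_1,m_1)=(\alpha,m)$ and $(\alpha_2,m_2)=(\eta-\xi,n)$. Since $\phi$ is odd, $\sum_j\phi(z_j)=P(\xi)-Q(\eta)$, where
\begin{align*}
P(\xi)&=\phi(\xi+\alpha,k+m)-\phi(\xi,k),\\
Q(\eta)&=\phi(\eta+\alpha,k+n+m)-\phi(\eta,k+n).
\end{align*}
From $\partial_\xi\phi=3\xi^2+k^2$ we find
\[
P'(\xi)=6\alpha\xi+2mk+3\alpha^2+m^2,
\qquad
Q'(\eta)=6\alpha\eta+2m(k+n)+3\alpha^2+m^2 .
\]
So for $\alpha\neq0$ both $P$ and $Q$ are quadratic, with leading coefficient $3\alpha$. Moreover, the first condition in \eqref{eq:region} says that $\alpha(\eta-\xi)$ and $mn$ do not have opposite signs, whence
\begin{equation}
\label{eq:transversal}
|Q'(\eta)-P'(\xi)|=|6\alpha(\eta-\xi)+2mn|\ge2|mn| .
\end{equation}
Using that $F$ is even, we conclude that
\begin{equation}
\label{eq:split}
\mathcal I_L(F)\le6\sum_{k,m,n\in\Z}J(k,m,n),
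\end{equation}
where
\[
J(k,m,n)=\iiint_{E}F(\xi,k)F(\xi+\alpha,k+m)F(\eta,k+n)F(\eta+\alpha,k+n+m)
\dd\alpha\dd\xi\dd\eta
\]
and $E=E(k,m,n)$ is the set of $(\alpha,\xi,\eta)\in\R^3$ with $\alpha\ne0$ and
\begin{equation}
\label{eq:E}
|\eta-\xi|\le|\alpha|,
\qquad
|P(\xi)-Q(\eta)|\le L,
\qquad
|P'(\xi)|+|Q'(\eta)|\ge2|mn| .
\end{equation}

\subsection{The continuous frequencies}

\begin{proposition}
\label{prop:continuous}
For all $k,m,n\in\Z$,
\[
J(k,m,n)\lesssim L^{2/3}\langle mn\rangle^{-1/2}\,g(k)g(k+m)g(k+n)g(k+n+m).
\]
\end{proposition}

\begin{proof}
Fix $\alpha$ and one of the variables $\xi,\eta$. By the first two conditions in \eqref{eq:E} and by \eqref{eq:second}, the section of $E$ in the remaining variable has measure
\begin{equation}
\label{eq:sections}
\lesssim\min\bigl\{|\alpha|,(L/|\alpha|)^{1/2}\bigr\}\le L^{1/3}.
\end{equation}
If $mn=0$, the claim now follows from Lemma~\ref{lem:schur} with $K=\one_E$, since $L^{1/3}\le L^{2/3}$.

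If $mn\ne0$, the third condition in \eqref{eq:E} shows that $E$ is the union of
\[
E_1=E\cap\{|P'(\xi)|\ge|mn|\}
\qquad\text{and}\qquad
E_2=E\cap\{|Q'(\eta)|\ge|mn|\}.
\]
By \eqref{eq:first}, the sections of $E_1$ with $\alpha,\eta$ fixed have measure at most $4L/|mn|$, and so do the sections of $E_2$ with $\alpha,\xi$ fixed. For the sections in the other direction we keep \eqref{eq:sections}. Lemma~\ref{lem:schur} thus applies to each of the kernels $\one_{E_1}$ and $\one_{E_2}$ with
\[
(AB)^{1/2}\lesssim\Bigl(L^{1/3}\cdot\frac L{|mn|}\Bigr)^{1/2}
\lesssim L^{2/3}\langle mn\rangle^{-1/2}.
\qedhere
\]
\end{proof}

\subsection{The discrete frequencies}

\begin{proposition}
\label{prop:discrete}
Every nonnegative $g\in\ell^2(\Z)$ satisfies
\[
\sum_{k,m,n\in\Z}\langle mn\rangle^{-1/2}g(k)g(k+m)g(k+n)g(k+n+m)\le10\norm g_{\ell^2}^4 .
\]
\end{proposition}

\begin{proof}
The summand is symmetric in $m$ and $n$, so at the cost of a factor $2$ we may restrict to $|n|\le|m|$. With $l=k+n$, the restricted sum is the form of Lemma~\ref{lem:schur} on $\Z$, with kernel
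\[
K(m,k,l)=\one_{\{|l-k|\le|m|\}}\langle m(l-k)\rangle^{-1/2}.
\]
Summing $K$ in either $k$ or $l$ gives
\[
\sum_{|n|\le|m|}\langle mn\rangle^{-1/2}
\le1+2\sum_{1\le n\le|m|}(|m|n)^{-1/2}\le5,
\]
so we may take $A=B=5$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:quartic}]
Insert Proposition~\ref{prop:continuous} into \eqref{eq:split} and apply Proposition~\ref{prop:discrete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u$ has modulation at most $L$, with $L\ge1$, then \eqref{eq:reduction} and Proposition~\ref{prop:quartic} give
\begin{equation}
\label{eq:block}
\norm u_4\lesssim L^{5/12}\norm u_2 .
\end{equation}
The assumption of bounded Fourier support is removed by truncating $\widehat u$ and using Fatou's lemma.

Now let $u\in X^{0,b}$ with $b>5/12$. For $L=1,2,4,\dots$, let $\widehat{u_L}$ be the restriction of $\widehat u$ to the region $L\le\langle\tau-\phi(z)\rangle<2L$. By \eqref{eq:block},
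\[
\norm u_4\le\sum_L\norm{u_L}_4
\lesssim\sum_LL^{5/12-b}\norm u_{X^{0,b}}
\lesssim_b\norm u_{X^{0,b}},
\]
which is \eqref{eq:embedding}.

Finally, fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. The function $u=\psi(t)U(t)f$ has Fourier transform $\widehat\psi(\tau-\phi(z))\widehat f(z)$, so $\norm u_{X^{0,1}}\lesssim\norm f_2$. Applying \eqref{eq:embedding} with $b=1$ yields \eqref{eq:main}.
\end{proof}

\begin{remark}
Although this is not needed for Theorem~\ref{thm:main}, the exact range of validity of \eqref{eq:embedding} is $b\ge5/12$.

To reach the endpoint we use the familiar bilinear summation over modulations (see \cite{Bourgain,Tao}). Let $u$ and $v$ have unit $L^2$ norm and modulation at most $L$ and $M$ respectively, where $1\le L\le M$. Define $G_u,F_u$ and $G_v,F_v$ as in Subsection~\ref{sub:reduction}. The argument there, with both $L^1$ norms placed on $G_u$, gives
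\[
\norm{uv}_2^2\lesssim(G_u*G_u*G_v*G_v)(0)\lesssim L\,\mathcal I_{4M}(F_u+F_v)\lesssim LM^{2/3}.
\]
Hence, for $u\in X^{0,5/12}$ and $c_L=L^{5/12}\norm{u_L}_2$,
\[
\norm u_4^2\le2\sum_{L\le M}\norm{u_Lu_M}_2
\lesssim\sum_{L\le M}(L/M)^{1/12}c_Lc_M
\lesssim\sum_Lc_L^2\le\norm u_{X^{0,5/12}}^2 .
\]

Conversely, let $N\ge1$ and let $\widehat u$ be the indicator function of $\{|\tau|\le N^3,\ |\xi|\le N,\ |k|\le N\}$. Then $|u|\gtrsim N^5$ whenever $N^3|t|+N|x|+N|y|\le1$, so $\norm u_4\gtrsim N^{15/4}$. On the other hand, $\norm u_{X^{0,b}}\lesssim_bN^{5/2+3b}$ for $b\ge0$. Letting $N\to\infty$ shows that \eqref{eq:embedding} fails for $b<5/12$.
\end{remark}

\end{document}
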